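\documentclass[prd,aps,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\hD}{\hat D}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Stable Vainshtein screening with an excited vector graviton\\ in massive gravity nonlinear sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inside the Vainshtein radius, massive/bi-gravity reduces to a nonlinear sigma model for the St\"uckelberg fields on a solution of general relativity. Aoki and Mizuno found that its Ricci flat backgrounds are unstable when only the scalar graviton is excited, and left open whether a nonlinearly excited vector graviton can remove the instability. We show that it can. We derive the exact quadratic action around a general background and apply it to an exact stationary solution on the Schwarzschild spacetime that carries a constant St\"uckelberg flux. For an open set of couplings and every sufficiently small nonzero flux, the solution is regular at the future horizon, the scalar and both vector gravitons propagate, and there is no ghost or gradient instability on or outside the horizon. For a subfamily with the same couplings, we prove that the full quadratic Hamiltonian with reflecting boundary conditions is positive for all multipoles and wavelengths. The three modes are superluminal.
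\end{abstract}

\maketitle

\section{Introduction}

A massive graviton has two vector polarizations and one scalar polarization besides those of general relativity (GR). The force carried by the scalar survives the massless limit of the linear theory \cite{vDVZ}. Ghost-free massive gravity \cite{dRGT} and bigravity \cite{HR} rely on nonlinear interactions to screen this force near a source \cite{Vainshtein}. A screened configuration is useful only if it is stable.

Deep inside the Vainshtein radius, stability can be studied in the $\Lambda_2$ decoupling limit \cite{dRTZ,AM}. The metric is then a solution of GR, and the St\"uckelberg fields obey a nonlinear sigma model on it. Aoki and Mizuno \cite{AM} showed that, without the vector graviton, the kinetic matrix of the scalar graviton is traceless on a weakly curved Ricci flat spacetime, which signals a ghost or a gradient instability. They also showed that linear vector perturbations do not save the static spherical solution. They concluded that stable screening would require a nonlinearly excited vector graviton, but did not determine whether such a solution exists.

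Several other results bear on this question. De Rham, Tolley and Zhou \cite{dRTZ} argued for stable backgrounds with vector excitations on flat spacetime, using a local expansion around the trivial vacuum. In the scalar-tensor sector of the $\Lambda_3$ limit, stable screened solutions with cosmological asymptotics are known for restricted couplings \cite{BCG}. The nonbidiagonal Schwarzschild solutions \cite{nonbi} have a large vector excitation and are mode stable, but the extra polarizations do not propagate on them, which indicates strong coupling \cite{pert}. Mirbabayi and Gruzinov \cite{MG} obtained the equation for stationary St\"uckelberg accretion onto a black hole and followed the branch that approaches the static solution far away. Rosen \cite{Rosen} constructed time-dependent regular horizons as a series. To our knowledge, no screened Schwarzschild exterior has been shown to be stable in the $\Lambda_2$ limit with all three extra modes propagating.

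Here we give such a solution. It lies on a different branch of the accretion equation, one that tends to the nonbidiagonal solution as the flux vanishes. An arbitrarily small flux restores the missing kinetic terms, and for an open set of couplings all of them have the right sign. We keep the mixing between scalar and vector gravitons and make no weak-field approximation.

Section~\ref{sec:action} derives the quadratic action around a general background. Section~\ref{sec:background} constructs the solution, and Section~\ref{sec:stability} proves its stability. Section~\ref{sec:summary} discusses the scope of the result. The coefficients of the quadratic action are computed in Appendix~\ref{app}.

\section{Quadratic action around a general background}
\label{sec:action}

In this section we show that perturbations of the sigma model are described exactly by a generalized Proca action. As in Ref.~\cite{AM}, the reference metric is flat, $f_{\mu\nu}=\partial_\mu\phi\cdot\partial_\nu\phi$. Up to a constant and a total derivative, the action is
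\begin{equation}
S=-\Lambda_2^4\int d^4x\sqrt{-g}\,\sum_{n=1}^3 b_n\mathcal{E}_n(X),\qquad X=\sqrt{g^{-1}f},
\label{action}
\end{equation}
where $\mathcal{E}_n$ are the elementary symmetric polynomials and $g$ is a fixed solution of GR. In the parameters of Ref.~\cite{AM},
\begin{equation}
b_1=1-2\beta_2+\beta_3,\qquad b_2=\beta_2-\beta_3,\qquad b_3=\beta_3 .
\end{equation}
We set $\Lambda_2$ and Newton's constant to one. We use the vierbein formulation, which has also been used for the covariant constraints and the $\Lambda_3$ vector sector \cite{vierbein}.

Let $e^a$ be an orthonormal coframe of $g$, with covariant exterior derivative $D$ and curvature two-form $R^{ab}$. Choose the local Lorentz transformation $\Lambda$ so that $f^a=(\Lambda\,d\phi)^a=X^a{}_be^b$ with $X_{ab}$ symmetric. The flat connection $\hD=\Lambda\,d\,\Lambda^{-1}=D+K$ defines the one-form $K^{ab}=-K^{ba}$. It obeys
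\begin{equation}
\hD f=0,\qquad \hD e=Ke,\qquad \hD K=KK-R,
\label{structure}
\end{equation}
where $(Ke)^a=K^a{}_b\wedge e^b$ and $(KK)^{ab}=K^a{}_c\wedge K^{cb}$. For a perturbation $\delta\phi$ we define
\begin{equation}
\xi=\Lambda\,\delta\phi,\qquad A=\xi_ae^a,\qquad F=dA,\qquad
G=\hD\xi_a\wedge e^a=F-\xi_a(Ke)^a .
\label{fields}
\end{equation}
With $\epsilon_{0123}=1$ and wedge products understood, we write
\begin{equation}
\langle V,W,Y,Z\rangle=\epsilon_{abcd}V^aW^bY^cZ^d,\qquad [K,Y,Z]=\epsilon_{abcd}K^{ab}Y^cZ^d .
\end{equation}
For vector-valued one-forms $Y,Z$ with $Z_a\wedge e^a=0$, antisymmetrizing over five indices gives
\begin{equation}
2\langle\xi,Y,Ke,Z\rangle=-A\wedge[K,Y,Z]+(Y_a\wedge e^a)\wedge[K,\xi,Z].
\label{schouten}
\end{equation}

Put $\hD\xi^a=P^a{}_be^b$, and let $X$ be diagonalizable with eigenvalues $x_a>0$. The perturbed square root is the symmetric factor in the polar decomposition of $X+P$. By reflection symmetry in the eigenframe, each pair $(P^a{}_b,P^b{}_a)$ with $a\ne b$ contributes separately at second order. Within the corresponding $2\times2$ block, the polar decomposition preserves the determinant and replaces the squared trace by $(x_a+x_b)^2+G_{ab}G^{ab}$ (no sum). The potential is affine in this trace, with coefficient
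\begin{equation}
w_{ab}=b_1+b_2(x_c+x_d)+b_3x_cx_d,
\end{equation}
where $c,d$ are the other two indices. Therefore
\begin{equation}
\cL=-\sum_n b_n\mathcal{E}_n(X+P)-\sum_{a<b}\frac{w_{ab}\,G_{ab}G^{ab}}{2(x_a+x_b)}+O(P^3).
\label{expand}
\end{equation}
As a four-form, the first sum is $\frac{b_1}{6}\langle f,e,e,e\rangle+\frac{b_2}{4}\langle f,f,e,e\rangle+\frac{b_3}{6}\langle f,f,f,e\rangle$, evaluated at $f+\hD\xi$. Integrating its linear term by parts and using Eq.~\eqref{schouten}, we obtain the background equation
\begin{equation}
b_1[K,e,e]+2b_2[K,e,f]+b_3[K,f,f]=0 .
\label{eom}
\end{equation}

Now let $U=b_2e+b_3f$ and $\Theta=[K,\xi,U]$. Since $\hD^2=0$, the quadratic term of the first sum contributes to $\cL$, up to an exact form,
\begin{equation}
-\tfrac12\langle\xi,\hD\xi,Ke,U\rangle=\tfrac14A\wedge[K,\hD\xi,U]-\tfrac14G\wedge\Theta .
\end{equation}
The remaining $\hD\xi$ is removed by the identity
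\begin{equation}
d(A\wedge\Theta)=F\wedge\Theta+A\wedge\big([R-KK,\xi,U]+[K,\hD\xi,U]+b_2[K,\xi,Ke]\big).
\end{equation}
Identifying four-forms with their coefficient of $e^0e^1e^2e^3$, we arrive at
\begin{align}
\cL_2&=-\sum_{a<b}\frac{w_{ab}\,G_{ab}G^{ab}}{2(x_a+x_b)}-\frac12G\wedge\Theta-\frac14\cM(\xi,\xi),
\label{L2}\\
\cM(\xi,\xi)&=\xi_a(Ke)^a\wedge\Theta+A\wedge[R-KK,\xi,U]+b_2A\wedge[K,\xi,Ke].
\label{Mdef}
\end{align}
This depends on derivatives of $A$ only through $F$.

If we drop $K$ and set $A=d\pi$, only the curvature term remains. This is the scalar action of Ref.~\cite{AM}, and its trace involves only the Ricci tensor. To evade that argument we need a background on which $K^2$ is comparable to the curvature.

\section{Stationary solution with a St\"uckelberg flux}
\label{sec:background}

We take the Schwarzschild metric in ingoing coordinates and a stationary ansatz,
\begin{equation}
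ds^2=-(1-h)dv^2+2\,dv\,dr+r^2d\Omega^2,\quad h=\frac{2M}{r},\qquad
\phi^0=qv+\zeta(r),\quad \vec\phi=x(r)\,\vec r ,
\label{ansatz}
\end{equation}
with constant $q$. A prime denotes $d/dr$, and we define
\begin{equation}
w=b_1+2b_2x+b_3x^2,\qquad b=b_2+b_3x,\qquad a=w-bx .
\end{equation}
Indices $A,B=0,1$ refer to the $(v,r)$ plane and $i,j=2,3$ to the sphere, so that $f^i=xe^i$.

\subsection{Exact solution}

Let $n^A=\nabla^Ar$, which has norm $1-h$. Let $m^A$ be the unit radial vector of the reference metric, carried into our frame by $\Lambda$. Comparing the two connections gives
\begin{equation}
K^{Ai}=\frac{n^A-m^A}{r}\,e^i,\qquad K^{23}=0,\qquad K^{01}\equiv\kappa=\kappa_Ae^A .
\end{equation}
We seek solutions with $n-m$ timelike and align the frame with this vector. Then $m=(\alpha,\nu)$ and $n=(\gamma,\nu)$ with $\gamma=\alpha+rp$, so that $K^{0i}=pe^i$ and $K^{1i}=0$. Writing $n\cdot m=1-\eta h$, we find
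\begin{equation}
r^2p^2=(1-2\eta)h,\qquad \alpha=\frac{\eta h}{rp},\qquad \gamma=\frac{(1-\eta)h}{rp},\qquad
\nu=\sqrt{1+\alpha^2},\qquad s\equiv\frac{\alpha}{\nu}.
\label{kin}
\end{equation}
For $0<\eta<1/2$ and $p>0$, the frame vectors
\begin{equation}
\mathbf e_0=\frac{\partial_v}{\nu+\gamma}-\gamma\,\partial_r,\qquad
\mathbf e_1=\frac{\partial_v}{\nu+\gamma}+\nu\,\partial_r
\label{frame}
\end{equation}
are smooth across the future horizon. In this frame $\partial_v=(\nu,\gamma)$ and $dr=-\gamma e^0+\nu e^1$.

Since $Dn^A=(h/2r)e^A$ and $\hD m^A=0$, the time component of $D(n-m)$ gives $\nu\kappa=d(rp)-(h/2r)e^0$, that is,
\begin{equation}
\kappa_1=(rp)',\qquad \nu\kappa_0=-\gamma\kappa_1-\frac{h}{2r}.
\label{kappa}
\end{equation}
Write $f^0=X_0e^0+ye^1$ and $f^1=-ye^0+X_1e^1$. Equation~\eqref{eom} becomes $w\kappa+2p(ae^1+bf^1)=0$, or
\begin{equation}
by=\frac{w\kappa_0}{2p},\qquad a+bX_1=-\frac{w\kappa_1}{2p}.
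\label{eom2}
\end{equation}

It remains to impose the ansatz \eqref{ansatz}. This requires $X\partial_v=q\,(\nu,\alpha)$ and $m_Af^A=(rx)'dr$, or
\begin{equation}
X_0=q-\frac{\gamma y}{\nu},\qquad \gamma X_1-\nu y=q\alpha,\qquad X_1-sy=x+rx' .
\label{integrability}
\end{equation}
These conditions are also sufficient, because they make the one-forms $d\phi^0=\nu f^0-\alpha f^1$ and $d(rx)=m_Af^A$ closed.

By Eqs.~\eqref{kin}, \eqref{kappa} and \eqref{eom2}, the second condition reduces to
\begin{equation}
\eta=\frac{w/4-a}{qb-a}.
\label{eta}
\end{equation}
For the third, differentiate $2rp\alpha=h-r^2p^2$ to get $\nu\kappa_0=rp\alpha'$, and hence $\kappa_1+s\kappa_0=(rp\nu)'/\nu$. Since $w'=2bx'$, the condition becomes $(r^3p\nu w)'=0$. Thus
\begin{equation}
r^2w\sqrt{(1-2\eta)h+\eta^2h^2}=Q .
\label{flux}
\end{equation}
The constant $Q$ measures the flux of the current associated with shifts of $\phi^0$.

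Equations \eqref{eta} and \eqref{flux} determine $x(r)$ algebraically. For $q=1$ they reproduce Eq.~(55) of Ref.~\cite{MG}. Setting $w=Q=0$ gives the nonbidiagonal solution.

\subsection{The branch near the nonbidiagonal solution}

We assume that the couplings lie in the open set
\begin{equation}
b_1<0<b_2,\qquad -3b_2^2<b_1b_3<b_2^2 .
\label{couplings}
\end{equation}
For any fixed $\beta_3$, this holds for all sufficiently large $\beta_2$. Then $w$ has the positive root
\begin{equation}
x_*=-\frac{b_1}{b_2+b_*},\qquad b_*=b(x_*)=\sqrt{b_2^2-b_1b_3}.
\end{equation}
We choose $q$ such that
\begin{equation}
q>x_*,\qquad \sigma\equiv1-\frac{2b_3x_*(q+x_*)}{b_*(q-x_*)}>0 .
\label{sigma}
\end{equation}
Every sufficiently large $q$ is allowed, because Eq.~\eqref{couplings} implies $b_*<2b_2$, which is equivalent to $2b_3x_*<b_*$.

Near $x_*$ we may use $w$ in place of $x$. Equation~\eqref{eta} gives
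\begin{equation}
\eta=\eta_*-\frac{(1-2\eta_*)\,w}{4b_*(q+x_*)}+O(w^2),\qquad \eta_*=\frac{x_*}{q+x_*}\in\Big(0,\frac12\Big).
\label{etaexp}
\end{equation}
The logarithmic derivative of the left side of Eq.~\eqref{flux} with respect to $\ln w$ is
\begin{equation}
J=1+w\frac{d\eta}{dw}\left(\frac{s^2}{\eta}-\frac{1-s^2}{1-2\eta}\right).
\end{equation}
Since $0<s<1$, there is a $w_1>0$ such that $J>1/2$ for $0\le w\le w_1$ at every radius. The square root in Eq.~\eqref{flux} exceeds $\eta h$. Hence, for every $Q>0$, there is a unique smooth solution with $0<w<w_1$ on
\begin{equation}
r>r_c\equiv\frac{Q}{2M\,w_1\,\eta(w_1)} .
\label{rc}
\end{equation}
It satisfies
\begin{equation}
w\le\frac{Q}{2\eta Mr},\qquad \frac{rw'}{w}=-\frac{3-s^2}{2J}.
\label{wbound}
\end{equation}

Equations \eqref{kin}--\eqref{integrability} and \eqref{wbound} now express $\kappa_A/p$ and $X$ as analytic functions of $(w,s)$ on the compact set $[0,w_1]\times[0,1]$. In particular, $\gamma/\nu=s(1-\eta)/\eta$. The expansions are
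\begin{gather}
\kappa_1=-\frac p2\left[1+\frac{(3-s^2)w}{4b_*(q+x_*)}+O(w^2)\right],\qquad
\kappa_0=-\frac p2\,[s+O(w)],\nonumber\\
X_0=q+O(w),\qquad X_1-x=-\frac{3w}{4b_*}+O(w^2),\qquad y=O(w).
\label{bgexp}
\end{gather}
Here and below, the constants in $O(\cdot)$ depend only on $b_n$ and $q$. All estimates are therefore \emph{uniform in $r$, $M$ and $Q$}. We shall decrease $w_1$ a finite number of times without further comment.

The eigenvalues of $X$ are real and close to $(q,x_*,x_*,x_*)$, so $X$ is the principal square root. At large $r$, $\phi^0-qt$ grows as $\sqrt{Mr}$, where $t$ is the Schwarzschild time. This is an electric excitation of the vector graviton. It gives $p^2=2(1-2\eta)M/r^3$, which is of the order of the curvature, as required.

\section{Stability of the stationary solution}
\label{sec:stability}

In this section we prove the following two statements, assuming Eqs.~\eqref{couplings} and \eqref{sigma}.

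\begin{enumerate}
\item[(i)] At every point with $r>r_c$, the solution propagates three modes and has no ghost or gradient instability in any direction. Since $r_c\propto Q/M$, this covers the horizon and the whole exterior for all sufficiently small $Q/M^2>0$.

\item[(ii)] Suppose also that $q\ge5x_*$ and that $Q/M^2$ is below a positive threshold depending only on $b_n$ and $q$. Take any shell $r_0\le r\le r_1$ with $r_0\ge12\eta_*M$, which allows $r_0=2M$. Impose the reflecting condition that the pullback of $A$ vanishes on both boundaries. Then the conserved Hamiltonian of the full quadratic action is positive definite. In particular, no mode of any multipole or wavelength grows.
\end{enumerate}

For example, $\beta_2=3/5$, $\beta_3=0$ and $q=1$ give $x_*=1/6$ and $\sigma=1$, and satisfy all the conditions on $b_n$ and $q$.

\subsection{Quadratic action and Hamiltonian}

On this background
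\begin{equation}
G_{01}=F_{01}+\kappa_A\xi^A,\qquad G_{0i}=F_{0i}+p\xi^i,\qquad G_{1i}=F_{1i},\qquad G_{23}=F_{23}.
\label{Gcomp}
\end{equation}
With $X_+=X_0+X_1$, Eq.~\eqref{L2} takes the form
\begin{align}
\cL_2={}&\frac{w}{2X_+}G_{01}^2-\frac12\chi^{AB}G_{Ai}G_{Bi}-\frac{\mu}{2}G_{23}^2
+2bp\,\xi^1G_{01}+\xi^i(\theta_1G_{0i}-\theta_0G_{1i})\nonumber\\
&-\frac14\left(\cM_{AB}\xi^A\xi^B+\cM_\perp\xi^i\xi^i\right).
\label{L2sph}
\end{align}
The exact coefficients are given in Appendix~\ref{app}. With $\mu_*=b_*(q-x_*)/(2x_*)>0$, they behave as
\begin{gather}
\chi^{00}=-\frac{w}{4(q+x_*)}+O(w^2),\qquad \chi^{01}=O(w),\qquad \chi^{11},\,\mu=\mu_*+O(w),\nonumber\\
\theta_0=-\frac{b_*p}{2}\,[s+O(w)],\qquad \theta_1=\frac{b_*p}{2}\,[1+O(w)],\qquad
\cM_{11},\,\cM_\perp=p^2O(w),\nonumber\\
\cM_{01}=-2b_*p^2[s+O(w)],\qquad
\cM_{00}=\frac{wp^2}{2(q+x_*)}\,[s^2-3\sigma+O(w)].
\label{coeffs}
\end{gather}
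Substituting Eq.~\eqref{Gcomp}, we find
\begin{equation}
|\cL_2-\cL_*|\le Cw\left(|F|^2+p^2|\xi|^2\right),
\label{error}
\end{equation}
where $|\cdot|^2$ is the sum of the squared frame components and
\begin{equation}
\cL_*=-\frac{\mu_*}{2}\left(F_{1i}F_{1i}+F_{23}^2\right)+2b_*p\,\xi^1F_{01}
+\frac{b_*p}{2}\,\xi^i(F_{0i}+sF_{1i})-b_*p^2(\xi^1)^2+\frac{b_*p^2}{2}\,\xi^i\xi^i .
\label{Lstar}
\end{equation}
The Lagrangian $\cL_*$ has no term quadratic in $F_{01}$, $F_{0i}$ or $\xi^0$. This is the degeneracy of the nonbidiagonal solution. The kinetic terms first appear at order $w$.

Their signs must be examined on a suitable time slicing, as emphasized for scalar-tensor black holes in Ref.~\cite{BCEL}. Completing the square in $G_{01}$ replaces $\cM_{11}$ by
\begin{equation}
\tilde\cM_{11}=\cM_{11}+\frac{8b^2p^2X_+}{w}.
\end{equation}
We define a time function $\tau$ by
\begin{equation}
d\tau=\frac{e^0+\delta\,e^1}{\nu+\delta\gamma},\qquad \delta=\frac{\cM_{01}}{\tilde\cM_{11}}=O(w).
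\end{equation}
This one-form is stationary and equals one on $\partial_v$, so it is closed. It is also timelike with respect to $g$.

Split $\Phi=(F,A)$ into $\Phi_\tau=(d\tau\wedge E,\,A_\tau d\tau)$ and a spatial part $\Phi_\Sigma$, and write
\begin{equation}
\cL_2=\cT(\Phi_\tau,\Phi_\tau)+\mathcal C(\Phi_\tau,\Phi_\Sigma)-\mathcal U(\Phi_\Sigma,\Phi_\Sigma).
\end{equation}
On $\Phi_\tau$ we have $\xi^1=-\delta\xi^0$, $\xi^i=0$ and $F_{1i}=\delta F_{0i}$. Equation~\eqref{coeffs} gives
\begin{equation}
\cM_{00}-\frac{\cM_{01}^2}{\tilde\cM_{11}}=-\frac{wp^2}{2(q+x_*)}\,[3\sigma+O(w)],
\label{det}
\end{equation}
and therefore
\begin{equation}
\cT=\frac{w}{2X_+}\left(G_{01}+\frac{2bpX_+}{w}\xi^1\right)^2
+\frac{w}{8(q+x_*)}\Big\{[1+O(w)]F_{0i}F_{0i}+[3\sigma+O(w)]\,p^2(\xi^0)^2\Big\}.
\label{T}
\end{equation}
This is positive definite. Consequently $A_\tau$ and $E$ are determined algebraically by the spatial fields, their momenta $\Pi$, and spatial derivatives of these. There are exactly three degrees of freedom.

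Varying $A_\tau$ gives the Gauss law. For any static function $\psi$ that vanishes on the boundaries, it reads
\begin{equation}
\int\left[2\cT(\Phi_\tau,\Phi_\psi)+\mathcal C(\Phi_\psi,\Phi_\Sigma)\right]=0,\qquad
\Phi_\psi=(d\psi\wedge d\tau,\ \psi\,d\tau),
\label{gauss}
\end{equation}
where the measure is $r^2dr\,d\Omega$. Using this with $\psi=A_\tau$, the Hamiltonian for evolution along $\partial_v$ becomes $H=\int(\Pi\cdot\dot A-\cL_2)=\int(\cT+\mathcal U)$. Using it again for a general $\psi$, we obtain
\begin{equation}
H=\int\cT(\Phi_\tau-\Phi_\psi,\Phi_\tau-\Phi_\psi)-\int\cL_2[\Phi_\psi+\Phi_\Sigma].
\label{H}
\end{equation}
The last term is the Lagrangian of a time-independent configuration in which $A_\tau$ has been replaced by $\psi$. To prove $H>0$, it is thus enough to find, for each spatial field, one $\psi$ that makes this Lagrangian negative.

\subsection{Absence of ghost and gradient instabilities}

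To isolate the short-wavelength behavior, write $A=\bar A+d\pi$. The principal part of $\cL_2$ is obtained by setting $F=d\bar A$ and $\xi=\nabla\pi$ and freezing the coefficients at a point. It includes the mixing of the scalar graviton $\pi$ with the vector graviton $\bar A$.

We evolve this system along $\mathbf e_0$, with the slices defined above. The kinetic form is again Eq.~\eqref{T}. Equation~\eqref{H} also holds, now with $\Phi_\psi=(d\psi\wedge d\tau,0)$.

The static configuration has $\xi^0=0$. We choose $\psi\propto\pi$ such that $F_{01}=-N_0p\xi^1$ and $F_{0i}=-N_0p\xi^i$, with $N_0=2+b_*/\mu_*$. Then
\begin{align}
-\cL_*&=\frac{\mu_*}{2}\left(F_{1i}F_{1i}+F_{23}^2\right)+(2N_0+1)b_*p^2(\xi^1)^2
+\frac{N_0-1}{2}\,b_*p^2\xi^i\xi^i-\frac{b_*ps}{2}\,\xi^iF_{1i}\nonumber\\
&\ge\frac{\mu_*}{4}\left(F_{1i}F_{1i}+F_{23}^2\right)+\frac{b_*p^2}{2}\left[(\xi^1)^2+\xi^i\xi^i\right].
\end{align}
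For small $w$, the error \eqref{error} is smaller than half of this lower bound. The energy of the principal part is therefore positive definite, so all plane waves have real frequencies and positive energy. This proves (i).

The condition on $\sigma$ is sharp on this branch. For $\sigma<0$ and small $w$, both $\tilde\cM_{11}$ and the expression \eqref{det} are positive, so the radial scalar equation is elliptic.

\subsection{Odd parity perturbations}

We turn to (ii), keeping all lower-order terms. From now on we evaluate $p,\alpha,\gamma,\nu$ and $s$ at $\eta=\eta_*$. This changes them by a relative amount $O(w)$, which is absorbed in Eq.~\eqref{error}. The assumptions of (ii) give
\begin{equation}
\eta_*\le\frac16,\qquad N\equiv\frac{1}{2\eta_*h}\ge3,\qquad \alpha^2\le\frac1{24},\qquad
b_*p^2r^2=\frac{\mu_*}{N}.
\label{small}
\end{equation}

Consider the static configuration $A=\psi\,d\tau+A_rdr+\xi^ie^i$, and let $\cB_i$ be the coefficient of $dr\wedge e^i$ in $F$. Up to corrections of order $w$,
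\begin{equation}
\xi^1=\nu A_r,\qquad F_{01}=-\psi',\qquad F_{1i}=\nu\cB_i,\qquad F_{0i}=-\gamma\cB_i-\frac{\nabla_i\psi}{\nu}.
\end{equation}
Hence
\begin{equation}
-\cL_*=\frac{\mu_*}{2}\left(\nu^2\cB_i\cB_i+F_{23}^2\right)+2b_*p\nu A_r\psi'
+\frac{b_*p}{2}\,\xi^i\left(rp\,\cB_i+\frac{\nabla_i\psi}{\nu}\right)
+b_*p^2\nu^2A_r^2-\frac{b_*p^2}{2}\,\xi^i\xi^i .
\label{static}
\end{equation}
Different harmonics decouple. We write $\lambda=\ell(\ell+1)$, and denote by $Z$ and $\cB$ the amplitudes of $\xi^i$ and $\cB_i$ in unit-normalized vector harmonics.

For odd parity, $\ell\ge1$ and $A_r=0$, and the angular integral of $F_{23}^2$ is $\lambda Z^2/r^2$. We take $\psi=0$. Then
\begin{equation}
-\int d\Omega\,\cL_*=\frac{\mu_*}{2}\left[\nu^2\cB^2+\left(\lambda-\frac1N\right)\frac{Z^2}{r^2}+\frac{\cB Z}{Nr}\right]
\ge\frac{\mu_*}{3}\left(\nu^2\cB^2+\frac{\lambda Z^2}{r^2}\right).
\end{equation}
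The error \eqref{error} is $O(w)$ times the right side. By Eq.~\eqref{wbound}, $w=O(Q/M^2)$ throughout the shell. The odd parity Hamiltonian is therefore positive for small $Q/M^2$.

\subsection{Even parity perturbations}

\subsubsection{Radial perturbation $(\ell=0)$}

The only spatial field is $A_r$. With $\psi=0$, Eqs.~\eqref{error} and \eqref{static} give
\begin{equation}
-\cL_2=b_*p^2\nu^2A_r^2\,[1+O(w)].
\end{equation}
The Hamiltonian is again positive.

\subsubsection{General modes $(\ell\ge1)$}

Write the spatial field as $\mathcal A(r)Y\,dr+c(r)\,dY$, where $Y$ is a normalized spherical harmonic. Then
\begin{equation}
F_{23}=0,\qquad Z=\frac{\sqrt\lambda\,c}{r},\qquad \cB=\frac{\sqrt\lambda\,(c'-\mathcal A)}{r}.
\end{equation}
The choice $\psi=0$ is not enough here, because the last term of Eq.~\eqref{static} is negative. We take instead
\begin{equation}
\psi=Np\nu\,c\,Y ,
\end{equation}
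which vanishes on the boundaries because $c$ does. Since $N\propto r$, $p\propto r^{-3/2}$ and $\alpha^2\propto1/r$, we have $r(Np\nu)'=-\frac12(1+s^2)Np\nu$.

Introduce
\begin{equation}
z_1=\sqrt{b_*N}\,p\nu\mathcal A,\qquad z_2=\sqrt{b_*N}\,pZ,\qquad z_3=\sqrt{\mu_*}\,\nu\cB .
\end{equation}
Using $c'=\mathcal A+r\cB/\sqrt\lambda$ and Eq.~\eqref{small}, we find
\begin{equation}
-\int d\Omega\,\cL_*=\left(2+\frac1N\right)z_1^2+\frac12\left(1-\frac1N\right)z_2^2+\frac12z_3^2
-\frac{\nu(1+s^2)}{\sqrt\lambda}z_1z_2+\frac{2}{\sqrt\lambda}z_1z_3+\frac{z_2z_3}{2N\nu}.
\end{equation}
Now $\lambda\ge2$, $N\ge3$ and $\nu(1+s^2)<1.1$. The three cross terms are therefore bounded in absolute value by
\begin{equation}
\tfrac45|z_1z_2|\le\tfrac23z_1^2+\tfrac6{25}z_2^2,\qquad
\sqrt2\,|z_1z_3|\le\tfrac54z_1^2+\tfrac25z_3^2,\qquad
\tfrac16|z_2z_3|\le\tfrac1{12}(z_2^2+z_3^2).
\end{equation}
The diagonal coefficients are at least $2$, $1/3$ and $1/2$. It follows that
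\begin{equation}
-\int d\Omega\,\cL_*\ge\frac{z_1^2+z_2^2+z_3^2}{100}.
\label{evenbound}
\end{equation}

It remains to bound the error. The angular norms of $\psi'$, $\nabla_i\psi$ and $p\psi$ are at most $C\sqrt N\,|z|$. Those of $\cB_i$, $pA_r$ and $p\xi^i$ are at most $C|z|$. The constant $C$ does not depend on $\ell$. The error \eqref{error} is thus at most a constant times $wN|z|^2$, and Eq.~\eqref{wbound} gives
\begin{equation}
wN\le\frac{Q}{8\eta\eta_*M^2}
\end{equation}
at every radius. For small $Q/M^2$, the error is less than half of the bound \eqref{evenbound}, uniformly in $\ell$ and $r_1$.

In every sector, both terms of Eq.~\eqref{H} are now nonnegative, and they vanish together only for $A=0$. The background is stationary and the boundary conditions allow no energy flux, so $H$ is conserved. It bounds a weighted $L^2$ norm of $A$ for all time. This proves (ii).

\section{Summary and discussion}
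\label{sec:summary}

We have shown that the instability found in Ref.~\cite{AM} is not a general feature of Ricci flat screening in massive/bi-gravity. For the couplings \eqref{couplings}, the sigma model has exact Schwarzschild solutions on which the scalar and both vector gravitons propagate without ghost or gradient instabilities. On the subfamily in (ii), the full quadratic Hamiltonian is positive in every sector, including the even parity sectors that were unstable for the static solution.

Two ingredients are needed. The vector excitation makes $K^2$ comparable to the curvature, so the trace argument no longer applies. The flux then moves the solution off the degenerate locus $w=0$ and supplies the kinetic terms \eqref{T}. Hair with a nonzero shift current has also recently been studied as a route to stable black holes in scalar-tensor theory \cite{SN}.

The result has several limitations. First, it concerns linear stability in the $\Lambda_2$ limit. At finite graviton mass the flux slowly changes $M$ \cite{MG}. At large $r$ our $X$ tends to $\mathrm{diag}(q,x_*,x_*,x_*)$ rather than to the identity, and we have not matched the solution across the Vainshtein radius.

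Second, the kinetic terms are proportional to $w$. The radial speeds are of order $1/w$ for the scalar graviton and $1/\sqrt w$ for the vector graviton. All modes share the time function $\tau$ with ordinary matter, so there are no closed causal curves in the region considered. However, the metric horizon does not trap them, which is why (ii) requires an inner boundary condition. We make no claim about the core $r<r_c$, although it can be made arbitrarily small. We have also not estimated the strong coupling scale, which should decrease as $Q\to0$.

Third, for a star the solution describes only the vacuum exterior. The flux has to be absorbed inside, so a regular interior cannot be stationary. Whether a stable time-dependent interior exists remains open. Equation~\eqref{L2} assumes neither symmetry nor vacuum, and can be used to study that problem.

\appendix
\section{Coefficients of the quadratic action}
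\label{app}

Let $\Psi=M/r^3$. On the background of Section~\ref{sec:background},
\begin{gather}
(Ke)^0=\kappa_0e^0e^1,\qquad (Ke)^1=-\kappa_1e^0e^1,\qquad (Ke)^i=-pe^0e^i,\nonumber\\
(R-KK)^{01}=2\Psi e^0e^1,\qquad (R-KK)^{23}=(2\Psi-p^2)e^2e^3,\nonumber\\
(R-KK)^{0i}=-\Psi e^0e^i,\qquad (R-KK)^{1i}=-(\Psi e^1+p\kappa)e^i .
\end{gather}
With $\epsilon_{23}=1$, the bracket is
\begin{equation}
[K,Y,Z]=2\kappa\,\epsilon_{ij}Y^iZ^j+2p\,\epsilon_{ij}e^i(Y^jZ^1-Y^1Z^j).
\end{equation}
These formulas give Eqs.~\eqref{eom2} and \eqref{Gcomp}.

Setting $u_A=b_2+b_3X_A$, we have $U^0=u_0e^0+b_3ye^1$, $U^1=-b_3ye^0+u_1e^1$ and $U^i=be^i$. Hence
\begin{equation}
\Theta=2\,\theta_Ae^A\epsilon_{ij}\xi^ie^j-4bp\,\xi^1e^2e^3,\qquad
\theta_0=b\kappa_0-b_3py,\qquad \theta_1=b\kappa_1+pu_1 .
\end{equation}

The first term of Eq.~\eqref{L2} gives the coefficient $w/(2X_+)$ of $G_{01}^2$, together with
\begin{equation}
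\chi^A{}_B=\left[(a+bX_+-b\mathsf X)(\mathsf X+x)^{-1}\right]^A{}_B,\qquad
\mu=\frac{b_1+b_2X_++b_3\det\mathsf X}{2x},
\end{equation}
where $\mathsf X$ is the $2\times2$ block of $X$. In particular,
\begin{equation}
\chi^{00}=-\frac{(a+bX_1)(X_1+x)-by^2}{\det(\mathsf X+x)},
\end{equation}
and $a+bX_1=w/4+O(w^2)$ by Eqs.~\eqref{eom2} and \eqref{bgexp}.

For $\xi$ in the $(v,r)$ plane, the first and third terms of Eq.~\eqref{Mdef} are $4bp\,\xi^1\kappa_A\xi^A$ and $4b_2p^2(\xi^1)^2$. The second term is
\begin{equation}
2(2\Psi-p^2)\left[-u_1(\xi^0)^2+2b_3y\,\xi^0\xi^1+u_0(\xi^1)^2\right]
+4b\Psi\left[(\xi^0)^2-(\xi^1)^2\right]+4bp\,\xi^0(\kappa_1\xi^0+\kappa_0\xi^1).
\end{equation}
Adding the three terms, we obtain
\begin{align}
\cM_{00}&=2bp(p+2\kappa_1)-2b_3(2\Psi-p^2)(X_1-x),\label{M00}\\
\cM_{01}&=4bp\kappa_0+2b_3(2\Psi-p^2)y,\\
\cM_{11}&=4bp\kappa_1+(4b_2-2b)p^2+2b_3(2\Psi-p^2)(X_0-x).
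\end{align}
For a unit vector $\xi$ tangent to the sphere, the three terms of Eq.~\eqref{Mdef} give, in order,
\begin{equation}
\cM_\perp=2p\theta_1+\left[2\Psi(2b-u_0-u_1)+2p(b_3y\kappa_0-u_0\kappa_1)\right]+4b_2p\kappa_1 .
\end{equation}
Mixed components vanish by spherical symmetry. Substituting Eq.~\eqref{bgexp} and
\begin{equation}
2\Psi=\frac{p^2}{1-2\eta}=p^2\left[\frac{q+x_*}{q-x_*}+O(w)\right]
\end{equation}
yields Eq.~\eqref{coeffs}.

The coefficient $\cM_{00}$, whose leading order cancels, can be checked independently. A constant shift of $\phi^0$ is a symmetry, so $\xi=(\nu,\alpha,0,0)$ with $G=0$ must solve the equations of Eq.~\eqref{L2sph}. The $\xi^0$ equation requires
\begin{equation}
\cM_{00}=-8\Psi\left[r(b\eta)'+b_3\eta sy\right].
\end{equation}
By Eqs.~\eqref{kin}, \eqref{kappa} and \eqref{integrability}, this agrees with Eq.~\eqref{M00} to all orders in $w$.

\end{document}
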